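\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Toughness and spanning trees of $a$-connected graphs\\ with no $K_{a,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Egawa, Kawarabayashi, Mohar and Ota proved that deleting a separating set $S$ from an $a$-connected graph with no $K_{a,t}$ minor leaves at most $\frac12(a-1)!\,(t-1)|S|$ components. Their bound is sharp for $a=3$ and odd $t$, but the correct dependence on $a$ has remained open.

We determine this dependence asymptotically. As $a\to\infty$, the number of components is at most
\[
(1+o(1))\sqrt{2/\pi}\;\eu^{a-1}a^{-5/2}\,t\,|S|
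\]
for every $t\ge a$. This is best possible, including the leading constant, whenever $t/(a^2\ln a)\to\infty$. In the same range we obtain the asymptotic value of the least $k$ such that all these graphs have a spanning tree of maximum degree at most $k$.
\end{abstract}

\section{Introduction}

Many results on spanning subgraphs start from a bound on the number $\omega(G-S)$ of components left by deleting a set $S$ of vertices. The \emph{toughness} of a non-complete graph $G$, introduced by Chv\'atal~\cite{Chv}, is the minimum of $|S|/\omega(G-S)$ over all separating sets $S$. Euler's formula shows that $3$-connected planar graphs have toughness more than $1/2$, and Barnette obtained the following companion result:

\begin{thm}[Barnette~\cite{Bar}]
Every $3$-connected planar graph has a spanning tree of maximum degree at most $3$.
\end{thm}

With the exception of $K_5$, a $3$-connected graph is planar exactly when it has no $K_{3,3}$ minor. The natural generalization is therefore to $a$-connected graphs with no $K_{a,t}$ minor, where $3\le a\le t$. The connectivity cannot be lowered, since $K_{a-1,n}$ has no $K_{a,t}$ minor and its toughness tends to $0$ as $n\to\infty$. Let
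\[
f(a,t):=\sup \frac{\omega(G-S)}{|S|},
\]
where $G$ ranges over the $a$-connected graphs with no $K_{a,t}$ minor and $S$ over the separating sets of $G$. Thus $1/f(a,t)$ is the best lower bound on the toughness of these graphs.

\begin{thm}[Chen, Egawa, Kawarabayashi, Mohar and Ota~\cite{CEKMO}]\label{th:cekmo}
If $3\le a\le t$, then $f(a,t)\le \frac12(a-1)!\,(t-1)$.
\end{thm}

It is shown in~\cite{CEKMO} that this is best possible for $a=3$ and odd $t$. For $a=3$ and even $t$, Ota and Ozeki~\cite{OO} extended Barnette's theorem by finding a spanning tree of maximum degree at most $t-1$. For larger $a$ the problem of determining $f(a,t)$ was left open, and to our knowledge the factorial in Theorem~\ref{th:cekmo} has not been improved.

The following graphs suggest the answer. Start with a clique $X$ of order $N$, and add $m$ independent vertices, each joined to a random $a$-subset of $X$. One way to find a $K_{a,t}$ minor is to split $X$ into $a$ equal parts, contract them, and collect the added vertices that have a neighbor in every part. When $N$ is of order $a^2$, the proportion of such vertices is about $\eu^{a^2/(2N)}a!/a^a$. Keeping their number below $t$, we find that $m/N$ is largest for $N\approx a^2/2$, where it is about $\gamma_a t$ with
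\[
\gamma_a:=\frac{2}{\eu a^2}\cdot\frac{a^a}{a!}=(1+o(1))\sqrt{\frac2\pi}\;\frac{\eu^{a-1}}{a^{5/2}} .
\]
Our main result says that these graphs are asymptotically extremal.

\begin{thm}\label{th:main}
For every $0<\delta<1/2$ there is $a_0$ such that the following hold for $t\ge a\ge a_0$.
\begin{center}
\begin{tabular}{lp{5.4in}}
$(a)$ & $f(a,t)\le(1+\delta)\gamma_a t$.\\
$(b)$ & If $t\ge 20\delta^{-2}a^2\ln a$, then $f(a,t)\ge(1-\delta)\gamma_a t$.
\end{tabular}
\end{center}
\end{thm}

The lower bound in (b) holds even if we only consider graphs of arbitrarily large order. For smaller $t$ we do not obtain the leading constant, but we show in Section~\ref{sec:remarks} that $f(a,t)=\eu^{(1+o(1))a}\,t$ as soon as $a$ and $t/a$ tend to infinity.

Let $\Delta(a,t)$ be the least $k$ such that every $a$-connected graph with no $K_{a,t}$ minor has a spanning tree of maximum degree at most $k$. If $G$ has such a tree, then every component of $G-S$ sends an edge of the tree to $S$, so $\omega(G-S)\le k|S|$. Together with a theorem of Win (Theorem~\ref{th:win} below), this gives $f(a,t)\le\Delta(a,t)\le f(a,t)+3$. Hence Theorem~\ref{th:main} yields:

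\begin{cor}
As $a\to\infty$, we have $\Delta(a,t)\le(1+o(1))\gamma_a t$ uniformly for $t\ge a$. If also $t/(a^2\ln a)\to\infty$, then $\Delta(a,t)=(1+o(1))\gamma_a t$.
\end{cor}

\bigskip
{\bf Organization.} Section~\ref{sec:classical} states the known results that we use, and Section~\ref{sec:lemmas} contains lemmas on contractions and shadows of hypergraphs. In Section~\ref{sec:upper} we prove Theorem~\ref{th:hyper}, a statement about hypergraphs which implies Theorem~\ref{th:main}(a). The construction for Theorem~\ref{th:main}(b) is analyzed in Section~\ref{sec:lower}.

\bigskip
{\bf Notation.} An \emph{$a$-graph} $H$ consists of a finite nonempty set $V(H)$ and a multiset $E(H)$ of $a$-subsets of $V(H)$, called edges. We write $v(H):=|V(H)|$ and $e(H):=|E(H)|$, and edges are always counted with multiplicity. For $W\subseteq V(H)$, the $a$-graph $H[W]$ has vertex set $W$ and all edges of $H$ contained in $W$. The number of edges containing two vertices $u$ and $v$ is $d_H(u,v)$. The \emph{shadow} $\partial H$ is the graph on $V(H)$ in which $uv$ is an edge when $d_H(u,v)>0$. The \emph{incidence graph} $I(H)$ is the bipartite graph with parts $V(H)$ and $E(H)$ in which each edge of $H$ is joined to its $a$ vertices.

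An edge is \emph{transversal} to disjoint sets $V_1,\dots,V_a$ if it has one vertex in each. A set of vertices of a graph is \emph{connected} if it induces a nonempty connected subgraph. We write $[k]:=\{1,\dots,k\}$. The symbol $o(1)$ refers to $a\to\infty$ and is uniform in all other parameters.

\section{Classical theorems}\label{sec:classical}

Besides the theorems of Hall and Menger, we need three known results. The first, used above, links toughness with spanning trees.

\begin{thm}[Win~\cite{Win}]\label{th:win}
Let $k\ge2$. If $G$ is connected and $\omega(G-S)\le(k-2)|S|+2$ for all $S\subseteq V(G)$, then $G$ has a spanning tree of maximum degree at most $k$.
\end{thm}

A set $R$ of vertices of a graph is \emph{$K$-element-connected} if any two vertices of $R$ are joined by $K$ paths, no two of which share an edge or a vertex outside $R$. The next theorem is due to Hind and Oellermann; see also~\cite{CS,CK}.

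\begin{thm}[Hind and Oellermann~\cite{HO}]\label{th:ho}
Suppose that $R$ is $K$-element-connected in $G$, and let $xy$ be an edge with $x,y\notin R$. Then $R$ is $K$-element-connected in at least one of $G-xy$ and $G/xy$.
\end{thm}

Finally, we use Chernoff's inequality in the following form; see~\cite[Theorem 2.1]{JLR}.

\begin{thm}\label{th:chernoff}
If $Z$ is a binomial random variable with mean $\mu$ and $\lambda>0$, then
\[
\Pr(Z\ge\mu+\lambda)\le\exp\Big(-\frac{\lambda^2}{2(\mu+\lambda/3)}\Big).
\]
\end{thm}

\section{Lemmas on contractions and shadows}\label{sec:lemmas}

For $uv\in E(\partial H)$, let $H/uv$ be the $a$-graph obtained by deleting all edges that contain both $u$ and $v$, and then identifying $u$ with $v$. Since $I(H)$ contains a path of length two from $u$ to $v$ through one of the deleted edges,
\begin{equation}\label{eq:minor}
\mbox{\em $I(H/uv)$ is a minor of $I(H)$, and $e(H/uv)=e(H)-d_H(u,v)$.}
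\end{equation}
When every edge of the shadow lies in many edges of $H$, we can look for minors directly in the shadow.

\begin{lem}\label{le:realize}
Let $H$ be an $a$-graph with $d_H(u,v)\ge\binom a2$ for all $uv\in E(\partial H)$. If $V_1,\dots,V_a$ are disjoint connected sets in $\partial H$ and at least $t$ edges of $H$ are transversal to them, then $I(H)$ has a $K_{a,t}$ minor.
\end{lem}

\begin{proof}
Each edge of $H$ contains $\binom a2$ edges of $\partial H$. By Hall's theorem, we can assign distinct edges $h(uv)\in E(H)$ to the edges $uv$ of $\partial H$ so that $u,v\in h(uv)$. Add to $V_i$ all $h(uv)$ with $u,v\in V_i$. This gives $a$ disjoint connected sets in $I(H)$. They contain no transversal edge, and every transversal edge is adjacent in $I(H)$ to each of them.
\end{proof}

The next lemma finds a set with an almost complete shadow, at a cost that depends only mildly on the number of vertices.

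\begin{lem}\label{le:dense}
Let $0<\varepsilon<1$ and $M\ge3$, and let $F$ be an $a$-graph with $v(F)\le M$ and $e(F)>0$. Then there is $B\subseteq V(F)$ such that
\[
e(F[B])\ge e(F)\exp(-\varepsilon^{-1}\ln^2M),
\]
and every vertex of $B$ is adjacent in $\partial F$ to all but at most $\varepsilon|B|$ of the other vertices of $B$.
\end{lem}

\begin{proof}
Put $\beta:=\varepsilon^{-1}\ln M>1$. For disjoint $P,U\subseteq V(F)$ with $|P|\le a-1$ and $U\neq\emptyset$, let $E(P,U)$ consist of the edges $h$ with $P\subseteq h\subseteq P\cup U$. Choose $(P,U)$ to maximize $|E(P,U)|/|U|^\beta$. Set $B:=P\cup U$, $m:=|E(P,U)|$ and $N:=|U|$. Comparison with $(\emptyset,V(F))$ gives $m\ge e(F)M^{-\beta}$, which is the required bound on $e(F[B])$.

If $N=1$, then $B$ is an edge and we are done. So let $N\ge2$. Then $|P|\le a-2$, since otherwise some $u\in U$ would have $|E(P,\{u\})|\ge m/N>m/N^\beta$.

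Let $u\in U$, and suppose that $u$ lies in $d$ edges of $E(P,U)$. Comparison with $(P,U-u)$ gives $m-d\le m(1-1/N)^\beta\le m(1-1/N)$, so $d\ge m/N$. In particular $d>0$ for every $u$, and so each vertex of $P$ is adjacent to all other vertices of $B$. Let $U'$ be the set of vertices of $U-u$ that lie in one of these $d$ edges. Then $U'\ne\emptyset$, and comparison with $(P+u,U')$ gives
\[
\Big(\frac{|U'|}{N}\Big)^{\beta}\ge\frac dm\ge\frac1M\ge(1-\varepsilon)^\beta .
\]
Thus $|U'|\ge(1-\varepsilon)N$, and $u$ has at most $\varepsilon N\le\varepsilon|B|$ non-neighbors in $B$.
\end{proof}

We shall have to join many such sets $B$ to one another without merging two vertices of the same set. The following lemma allows this.

\begin{lem}\label{le:links}
Let $\Gamma$ be a $K$-connected graph and let $B_1,\dots,B_k\subseteq V(\Gamma)$ each have size at least $K$. Then there is a family $\cL$ of pairwise disjoint connected sets in $\Gamma$ such that
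\begin{center}
\begin{tabular}{lp{5.4in}}
$(1)$ & $\cL$ covers $B_1\cup\dots\cup B_k$, and every member of $\cL$ meets this union;\\
$(2)$ & $|L\cap B_i|\le1$ for all $L\in\cL$ and $i\in[k]$;\\
$(3)$ & for every partition of $[k]$ into nonempty sets $I$ and $J$, at least $K$ members of $\cL$ meet both $\bigcup_{i\in I}B_i$ and $\bigcup_{j\in J}B_j$.
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
For each $i$, add a new vertex $z_i$ with neighborhood $B_i$. By Menger's theorem, the set $R:=\{z_1,\dots,z_k\}$ is $K$-element-connected. Apply Theorem~\ref{th:ho} repeatedly until every edge has an end in $R$. The remaining vertices outside $R$ correspond to a partition $\cL$ of $V(\Gamma)$ into connected sets, where $L$ is adjacent to $z_i$ exactly when it meets $B_i$. Given $I$ and $J$, every path from $\{z_i:i\in I\}$ to $\{z_j:j\in J\}$ contains a member of $\cL$ adjacent to both sets. Hence (3) holds.

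Suppose that some $L\in\cL$ contains two vertices $u,v$ of one set $B_i$. Take a spanning tree of $\Gamma[L]$, delete an edge of its $u,v$-path, and replace $L$ by the vertex sets $L',L''$ of the two resulting trees. Both meet $B_i$. This preserves (3): if, say, $i\in I$ and $L$ meets $B_j$ with $j\in J$, then one of $L',L''$ meets both $B_i$ and $B_j$. We repeat this step until (2) holds, and then discard the members that meet no $B_i$.
\end{proof}

For an integer $M\ge a$, let $T(M)$ be the product of $a$ integers that have sum $M$ and differ pairwise by at most one. We close this section with an estimate for the probability that a fixed $a$-set is transversal to a random partition.

\begin{lem}\label{le:T}
Let $a\le M\le N$ be integers and $q:=\lfloor M/a\rfloor$. Then
\[
\frac{T(M)}{\binom Na}\ge\frac{a!}{a^a}\Big(\frac MN\Big)^a\exp\Big(\frac{a(a-1)}{2N}-\frac a{8q^2}\Big).
\]
\end{lem}

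\begin{proof}
Write $M/a=q+\theta$. Linear interpolation of $\ln x$ on $[q,q+1]$ has error at most $1/(8q^2)$, so
\[
\frac{\ln T(M)}a=(1-\theta)\ln q+\theta\ln(q+1)\ge\ln\frac Ma-\frac1{8q^2}.
\]
Also $\binom Na=\frac{N^a}{a!}\prod_{i<a}(1-i/N)\le\frac{N^a}{a!}\exp\big(-\frac{a(a-1)}{2N}\big)$.
\end{proof}

\section{Proof of the upper bound, Theorem~\ref{th:main}(a)}\label{sec:upper}

We prove the following statement, which needs no connectivity assumption.

\begin{thm}\label{th:hyper}
For every $0<\delta<1/2$ there is $a_0$ such that the following holds for all $a\ge a_0$ and $t\ge1$. If $H$ is an $a$-graph with $e(H)\ge(1+\delta)\gamma_a t\,v(H)$, then $I(H)$ has a $K_{a,t}$ minor.
\end{thm}

To deduce Theorem~\ref{th:main}(a), let $S$ be a separating set of an $a$-connected graph $G$. Each component of $G-S$ has at least $a$ neighbors in $S$. Choosing $a$ of them for each component, we obtain an $a$-graph $H$ on $S$ with $\omega(G-S)$ edges, and $I(H)$ is a minor of $G$. So Theorem~\ref{th:hyper} applies.

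\medskip

Here is an outline of the proof. Following Mader~\cite{Mad67,Mad72}, we contract and delete as long as the density is preserved, and we reach an $a$-graph with a highly connected shadow. As in the work of Kostochka~\cite{Kos} and Thomason~\cite{Tho84,Tho01} on complete minors, we then want to take the branch sets from a random partition. The difficulty is that the shadow may be sparse, so that the parts need not be connected.

We first show that small sets of vertices span few edges. It follows that the sets given by Lemma~\ref{le:dense} are large, so that a random partition cuts each of them into connected pieces. We cover enough edges by such sets and join the sets by Lemma~\ref{le:links}. Finally, we color the resulting family $\cL$ at random. The combination of Theorem~\ref{th:ho} with a random coloring is taken from the work of Cheriyan and Salavatipour~\cite{CS} on packing Steiner trees.

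\subsection{A minimal counterexample}

Fix $\delta$, let $a$ be sufficiently large, and put
\[
\rho:=(1+\delta)\gamma_a t,\qquad K:=\lceil a^{1.1}\rceil,\qquad g(x):=\max\{x-K,\;x/a^2\}.
\]
Note that $\rho\ge t\eu^a/a^3$. Moreover, for $x\ge 1$ we have $0<g(x)\le x$ and $g(x)-g(x-1)\ge a^{-2}$, and $g(x)=x-K$ for $x\ge K+1$.

Suppose that Theorem~\ref{th:hyper} fails. Then there is an $a$-graph $H$ such that $e(H)\ge\rho\,g(v(H))$ and $I(H)$ has no $K_{a,t}$ minor. Choose one with $v(H)+e(H)$ minimum. Let $V:=V(H)$, $n:=|V|$ and $\Gamma:=\partial H$. Since $H$ has an edge, $n\ge a$. By minimality,
\begin{equation}\label{eq:sub}
e(H)<\rho\,g(n)+1,\qquad\mbox{and}\qquad e(H[W])<\rho\,g(|W|)\quad\mbox{for }\emptyset\ne W\subsetneq V.
\end{equation}
In particular, every vertex lies in more than $\rho/a^2$ edges. By minimality and~\eqref{eq:minor},
\begin{equation}\label{eq:codeg}
d_H(u,v)>\rho\,(g(n)-g(n-1))\ge\rho/a^2\qquad\mbox{for every }uv\in E(\Gamma).
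\end{equation}
As $\rho/a^2\ge\binom a2$, Lemma~\ref{le:realize} shows that
\begin{equation}\label{eq:goal}
\mbox{\em fewer than $t$ edges of $H$ are transversal to any $a$ disjoint connected sets in $\Gamma$.}
\end{equation}
We shall contradict~\eqref{eq:goal}.

\subsection{Small sets span few edges}

\begin{lem}\label{le:small}
If $W\subseteq V$ and $|W|\le5K$, then $e(H[W])<t\exp(a-a^{0.8})$.
\end{lem}

\begin{proof}
Suppose not. Apply Lemma~\ref{le:dense} to $H[W]$ with $\varepsilon=a^{-1/2}$ and $5K$ in place of $M$. We obtain a set $B$ of size $N\le5K$ with
\begin{equation}\label{eq:B}
e(H[B])\ge t\exp(a-2a^{0.8}),
\end{equation}
in which each vertex has at most $N/\sqrt a$ non-neighbors in $\Gamma$.

Put $\eta:=a^{-1/4}$ and $M:=\max\{a,\lceil(1-\eta)N\rceil\}$, so that $a\le M\le N$. Divide $M$ positions into $a$ groups whose sizes differ by at most one, and call one position of each group its \emph{center}. Fill the positions with distinct vertices of $B$, uniformly at random. Let $V_i$ consist of the vertex at the center of group $i$, together with its $\Gamma$-neighbors in that group. The sets $V_1,\dots,V_a$ are disjoint and connected in $\Gamma$.

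Fix an edge $h\subseteq B$. The probability that $h$ has one vertex in each group is $T(M)/\binom Na$. For $q=\lfloor M/a\rfloor$ we have $q\ge M/(2a)$, so $a/(8q^2)\le a^2/(4M)$. Since $M\ge(1-\eta)N$, Lemma~\ref{le:T} gives
\[
\frac{T(M)}{\binom Na}\ge\eu^{-a}(1-\eta)^a\exp\Big(\frac{a^2}{5N}\Big).
\]

Now condition on the positions of the vertices of $h$, one in each group, and fill the empty centers one at a time. If there is an empty center, then $M>a$, and so $M-1<(1-\eta)N$. Thus each new vertex is chosen uniformly from more than $\eta N$ candidates. It is adjacent to the vertex of $h$ in its group with probability at least $1-1/(\eta\sqrt a)=1-\eta$. Consequently $h$ is transversal to $V_1,\dots,V_a$ with probability at least
\[
\eu^{-a}(1-\eta)^{2a}\exp\Big(\frac{a^2}{5N}\Big)\ge\exp\Big(-a-3a^{0.75}+\frac{a^{0.9}}{26}\Big).
\]
By~\eqref{eq:B}, the expected number of transversal edges exceeds $t$. This contradicts~\eqref{eq:goal}.
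\end{proof}

Since $\rho\ge t\eu^a/a^3$, we shall use Lemma~\ref{le:small} in the following form:
\begin{equation}\label{eq:large}
\mbox{\em if $e(H[W])\ge\rho\exp(-108\ln^2a)$, then $|W|>5K$.}
\end{equation}
In particular $n>5K$. Hence \eqref{eq:sub} and~\eqref{eq:codeg} give
\begin{equation}\label{eq:linear}
\rho(n-K)\le e(H)\le\rho n,\qquad\mbox{and}\qquad d_H(u,v)>\rho\quad\mbox{for every }uv\in E(\Gamma).
\end{equation}

\begin{lem}\label{le:conn}
The graph $\Gamma$ is $K$-connected.
\end{lem}

\begin{proof}
Otherwise $V=W_1\cup W_2$, where $W_1,W_2\ne V$, $|W_1\cap W_2|<K$, and $\Gamma$ has no edge between $W_1\setminus W_2$ and $W_2\setminus W_1$. Every edge of $H$ is contained in $W_1$ or in $W_2$. Each $W_i$ contains all edges of $H$ at some vertex, so $e(H[W_i])>\rho/a^2$, and $|W_i|>5K$ by~\eqref{eq:large}. Now~\eqref{eq:sub} yields
\[
e(H)<\rho(|W_1|-K)+\rho(|W_2|-K)<\rho(n-K),
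\]
contrary to~\eqref{eq:linear}.
\end{proof}

\subsection{Covering edges by dense sets}

We first pass to a set $W$ whose size is polynomial in $a$. If $n\le a^3$, let $W:=V$.

Suppose that $n>a^3$. By~\eqref{eq:linear}, we have $\rho\,e(\Gamma)\le\binom a2e(H)\le\binom a2\rho n$. Thus $\Gamma$ has average degree less than $a^2$, and at least $n/2$ of its vertices have degree at most $2a^2$. Let $Z$ be a set of $\lfloor a^3/2\rfloor$ such vertices, and let $W$ consist of $Z$ and all its neighbors in $\Gamma$. Since $n-|Z|\ge K+1$, it follows from~\eqref{eq:sub} and~\eqref{eq:linear} that more than $\rho|Z|$ edges of $H$ meet $Z$. All of them lie in $W$.

In both cases $|W|\le a^6$ and $e(H[W])\le\rho|W|$. Moreover,
\begin{equation}\label{eq:W}
e(H[W])\ge
\begin{cases}
\rho(n-K)&\mbox{if }n\le a^3,\\
\rho\lfloor a^3/2\rfloor&\mbox{if }n>a^3.
\end{cases}
\end{equation}

\begin{lem}\label{le:cover}
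There are sets $B_1,\dots,B_k\subseteq W$, where $1\le k\le\exp(109\ln^2a)$, such that
\begin{center}
\begin{tabular}{lp{5.4in}}
$(1)$ & fewer than $\rho$ edges of $H[W]$ are contained in none of the $B_i$;\\
$(2)$ & $|B_i|>5K$, and any two vertices of $B_i$ have at least $K$ common neighbors in $\Gamma[B_i]$.
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
We choose the sets one by one. Let $F$ be the $a$-graph on $W$ formed by the edges of $H[W]$ that lie in no set chosen so far. If $e(F)<\rho$, we stop; by~\eqref{eq:W} this does not happen at the first step. Otherwise, we let the next set $B_i$ be given by Lemma~\ref{le:dense} with $\varepsilon=1/3$ and $M=a^6$.

Each step covers at least $\rho\exp(-108\ln^2a)$ new edges. As $e(H[W])\le\rho a^6$, the bound on $k$ follows, and~\eqref{eq:large} gives $|B_i|>5K$. Any two vertices of $B_i$ have at least $|B_i|/3-2\ge K$ common neighbors in $\Gamma[B_i]$.
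\end{proof}

Let $E^*$ be the multiset of edges of $H$ contained in at least one $B_i$, so that $|E^*|>e(H[W])-\rho$. By Lemma~\ref{le:conn}, we may apply Lemma~\ref{le:links} to $\Gamma$ and $B_1,\dots,B_k$. Let $\cL$ be the resulting family and $N:=|\cL|$. Properties (1) and (2) of $\cL$ imply
\[
5K<N\le|W|,
\]
and they also imply that the vertices of each edge of $E^*$ lie in $a$ different members of $\cL$.

\subsection{The random coloring}

Fix $a$ class sizes that have sum $N$ and differ by at most one. Color the members of $\cL$ with colors $1,\dots,a$, uniformly at random subject to these class sizes. Let $V_c$ be the union of the members of color $c$.

An edge $h\in E^*$ is transversal to $V_1,\dots,V_a$ with probability $p:=T(N)/\binom Na$. We apply Lemma~\ref{le:T} with $M=N$. Here $a/(8q^2)\le a^3/(2N^2)$ and $a/N=o(1)$, so
\begin{equation}\label{eq:p}
p\ge\frac{a!}{a^a}\exp\Big((1-o(1))\frac{a^2}{2N}\Big)\ge\frac{a!}{a^a}\exp\Big((1-o(1))\frac{a^2}{2|W|}\Big).
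\end{equation}
Since $p$ may be exponentially small, it is not enough to know that the sets $V_c$ are usually connected. We need this to remain true when a given edge is transversal.

\begin{lem}\label{le:color}
Let $h\in E^*$. Conditionally on $h$ being transversal, the probability that all of $V_1,\dots,V_a$ are connected in $\Gamma$ is $1-o(1)$.
\end{lem}

\begin{proof}
Condition on the colors of the $a$ members of $\cL$ that meet $h$, these colors being distinct. Let $\cL'$ consist of the other $N-a$ members. Fix a color $c$. The members of $\cL'$ of color $c$ form a uniformly random $s$-subset $\mathcal S$ of $\cL'$, where $s\ge\lfloor N/a\rfloor-1\ge N/(2a)$. Consider the following two events:
\begin{center}
\begin{tabular}{lp{5.3in}}
(E1) & For each $i$, any two vertices of $B_i$ have a common neighbor in $B_i\cap V_c$.\\
(E2) & The hypergraph on $[k]$ with edges $\{i:L\cap B_i\ne\emptyset\}$, for $L\in\mathcal S$, is connected.
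\end{tabular}
\end{center}
If (E1) holds, then each $B_i\cap V_c$ is connected. If (E2) also holds, then all these sets lie in one component of $\Gamma[V_c]$. Every member of $\cL$ is connected and meets some $B_i$, so $V_c$ is then connected.

The common neighbors in $B_i$ of two vertices of $B_i$ lie in at least $K-a$ different members of $\cL'$. The probability that $\mathcal S$ avoids all of these is at most $(1-(K-a)/N)^s$. Hence (E1) fails with probability at most
\[
k\,a^{12}\exp\Big(-\frac{K-a}{2a}\Big).
\]

For (E2), reveal the members of $\mathcal S$ one at a time, in random order. Let $r_j$ be the number of components of the hypergraph on $[k]$ given by the first $j$ members, so that $r_0=k$. Suppose that $r_j\ge2$. For $L\in\cL'$, let $r(L)$ be the number of these components that meet $\{i:L\cap B_i\neq\emptyset\}$. Members already revealed have $r(L)=1$. By Lemma~\ref{le:links}(3), each component is met by at least $K-a$ members of $\cL'$ with $r(L)\ge2$. Therefore
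\[
\sum_{L\in\cL'}(r(L)-1)\ge\frac12\sum_{L\in\cL':\,r(L)\ge2}r(L)\ge\frac{(K-a)r_j}2 .
\]
The next member $L$ is chosen uniformly from the at most $N$ unrevealed ones, and it lowers the number of components by $r(L)-1$. It follows that
\[
\mathbb E(r_{j+1}-1\mid\mbox{first $j$ members})\le\Big(1-\frac{K-a}{2N}\Big)(r_j-1),
\]
and this is also true when $r_j=1$. Thus (E2) fails with probability at most
\[
\mathbb E(r_s-1)\le k\exp\Big(-\frac{K-a}{4a}\Big).
\]

Finally, $k\le\exp(109\ln^2a)$ and $(K-a)/a\ge a^{0.1}-1$. So the sum of these failure probabilities over all $a$ colors is $o(1)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:hyper}}

Let $Y$ be the number of transversal edges of $E^*$ if all $V_c$ are connected, and let $Y=0$ otherwise. By~\eqref{eq:goal}, we always have $Y<t$. By Lemma~\ref{le:color}, we have $\mathbb E\,Y\ge(1-o(1))p|E^*|$. Recall that
\[
\rho\cdot\frac{a!}{a^a}=(1+\delta)\frac{2t}{\eu a^2}.
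\]
We estimate $p|E^*|$ using~\eqref{eq:W} and~\eqref{eq:p}.

\medskip
{\bf Case 1:} $n>a^3$. Then $|E^*|\ge\rho a^3/3$ and $p\ge a!/a^a$. Hence $p|E^*|\ge2at/(3\eu)>2t$.

\medskip
{\bf Case 2:} $n\le a^{3/2}$. Then $|E^*|\ge\rho$ and $p\ge\exp(\sqrt a/3)\,a!/a^a$. Again $p|E^*|>2t$.

\medskip
{\bf Case 3:} $a^{3/2}<n\le a^3$. Then $|W|=n$ and $|E^*|\ge\rho(n-K-1)=(1-o(1))\rho n$. For every $x>0$ we have $n\eu^{x/n}\ge\eu x$. Taking $x=(1-o(1))a^2/2$ as in~\eqref{eq:p}, we obtain
\[
p|E^*|\ge(1-o(1))\,\rho\cdot\frac{a!}{a^a}\cdot\frac{\eu a^2}2=(1+\delta-o(1))\,t .
\]

In every case $\mathbb E\,Y>t$ for large $a$. This contradiction proves Theorem~\ref{th:hyper}. \qed

\section{Proof of the lower bound, Theorem~\ref{th:main}(b)}\label{sec:lower}

Let $H$ be an $a$-graph on a set $X$ of size $N>a$, and let $G(H)$ be obtained from $I(H)$ by joining every two vertices of $X$. Then $G(H)$ is $a$-connected and $\omega(G(H)-X)=e(H)$. An edge of $H$ is \emph{rainbow} under a map $X\to[a]$ if its vertices have distinct images.

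\begin{lem}\label{le:construction}
Let $t>a$. If every map $X\to[a]$ has fewer than $t-N$ rainbow edges, then $G(H)$ has no $K_{a,t}$ minor.
\end{lem}

\begin{proof}
Suppose that $A_1,\dots,A_a$ and $C_1,\dots,C_t$ are the branch sets of such a minor. A connected set disjoint from $X$ is a single vertex of degree $a<t$, so every $A_i$ meets $X$. Choose a map $X\to[a]$ that sends $A_i\cap X$ to $i$. At most $N$ of the sets $C_j$ meet $X$. Each of the others is a single edge of $H$ with a vertex in every $A_i$, and is therefore rainbow. This gives at least $t-N$ rainbow edges, a contradiction.
\end{proof}

For an integer $q\ge2$, let $N=qa$ and $p:=q^a/\binom Na$. Let $H$ consist of $m$ independent uniformly random $a$-subsets of $X$. By the inequality of arithmetic and geometric means, each edge is rainbow under a fixed map with probability at most $p$.

To prove Theorem~\ref{th:main}(b), take
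\[
q:=\lfloor a/2\rfloor,\qquad\sigma:=\delta/2,\qquad m:=\lfloor(1-\sigma)t/p\rfloor .
\]
Then $N\le a^2/2$ and $t\ge5\sigma^{-2}a^2\ln a$, so $N\le\sigma t/2$. For a fixed map, the number of rainbow edges is binomial with mean at most $(1-\sigma)t$. By Theorem~\ref{th:chernoff}, it reaches $(1-\sigma/2)t$ with probability at most
\[
\exp(-\sigma^2t/8)\le\exp\big(-\tfrac58a^2\ln a\big)<a^{-N}.
\]
There are $a^N$ maps, so some choice of $H$ satisfies the hypothesis of Lemma~\ref{le:construction}.

Since $N=(1+o(1))a^2/2$, we have $\prod_{i<a}(1-i/N)=\eu^{-1+o(1)}$. Hence $p=(1+o(1))\,\eu\,a!/a^a$, and
\[
f(a,t)\ge\frac mN=(1-\sigma-o(1))\,\gamma_a t\ge(1-\delta)\gamma_a t .
\]
This proves Theorem~\ref{th:main}(b). \qed

\medskip

{\bf Remark.} The order of these graphs can be made arbitrarily large. Take one edge $\{x_1,\dots,x_a\}$ of $H$ and replace the corresponding vertex of $G(H)$ by a path $y_1\dots y_\ell$. Join every $y_i$ to $x_1,\dots,x_{a-2}$, and add the edges $y_1x_{a-1}$ and $y_\ell x_a$. The new graph is $a$-connected, and deleting $X$ still leaves $m$ components.

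The proof of Lemma~\ref{le:construction} also remains valid. Indeed, every subpath has exactly $a$ neighbors, so every $A_i$ still meets $X$. If some $C_j$ is a subpath, then its $a$ neighbors lie in different sets $A_i$. Two of these sets avoid $x_1,\dots,x_{a-2}$, so they contain the rest of the path together with $x_{a-1}$ and $x_a$. Thus there is at most one such $C_j$, and if there is one then $\{x_1,\dots,x_a\}$ is rainbow.

\section{Concluding remarks}\label{sec:remarks}

The construction of Section~\ref{sec:lower} gives the correct exponential rate for much smaller $t$. Suppose that $a$ and $t/a$ tend to infinity, and take $q:=\min\{a,\lfloor t/(2a)\rfloor\}$ and $m:=\lfloor t/(6ap)\rfloor$. Put $r:=\lceil t/2\rceil$, so that $N\le t/2\le r$. A fixed map has at least $r$ rainbow edges with probability at most
\[
\binom mr p^r\le\Big(\frac{\eu mp}{r}\Big)^r\le\Big(\frac{\eu}{3a}\Big)^r<a^{-N}.
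\]
So Lemma~\ref{le:construction} again applies to some $H$. Since $1/p\ge(1-1/q)^aa^a/a!=\eu^{(1-o(1))a}$ and $N\le a^2$, we obtain $f(a,t)\ge\eu^{(1-o(1))a}t$. Together with Theorem~\ref{th:main}(a), this shows that $f(a,t)=\eu^{(1+o(1))a}t$ in this range.

Two questions remain. We have not determined $f(a,t)$ asymptotically when $t=O(a^2\ln a)$, and for $t=a$ we do not know the exponential rate. Also, our proof needs $a$ to be very large, and it would be interesting to find the exact value of $f(a,t)$ for small $a$, beginning with $a=4$.

\end{document}
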